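\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D_{\varepsilon,\delta}}
\newcommand{\cV}{\mathcal V}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Extremal Mechanisms for Approximate Local Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kairouz, Oh and Viswanath proved that, under $\eps$-local differential privacy on an alphabet of size $k$, every sum of sublinear utilities is maximized by a staircase mechanism with at most $k$ outputs. They treated $(\eps,\delta)$-local differential privacy for $k=2$ and left larger alphabets open. We extend their theorem to all $k$, $\eps$ and $\delta$. The optimum is attained by a \emph{multilevel staircase mechanism} with at most $k^2$ outputs, which solves a finite linear program. The result is tight for every $k\ge2$, $\eps>0$ and $0<\delta<1$: some utility needs $k^2$ outputs, and no staircase pattern can be discarded. For $f$-divergences and mutual information we determine optimal mechanisms in the high and low privacy regimes. For mutual information with a uniform prior we determine them for all $\eps>0$ and all $\delta$. The optimal rule for $k=2$ is to reveal the input with probability $\delta$ and otherwise run a pure mechanism. We show that for larger $k$ this rule can fail for both utilities.
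\end{abstract}

\section{Introduction}

In the local model of privacy, each individual randomizes her own datum before an analyst sees it \cite{War,DJW}. Once a privacy level is fixed, one would like to use the randomization that is most useful to the analyst. For pure differential privacy this optimization problem is well understood, starting from the work of Kairouz, Oh and Viswanath \cite{KOV}. This paper solves it for approximate differential privacy.

\subsection{Approximate local differential privacy}

Let $[k]=\{1,\dots,k\}$, $k\ge2$, be the input alphabet. A mechanism is a row-stochastic matrix $Q(y|i)$ with a finite output alphabet of any size. We write $Q_y\in\R_+^k$ for its columns. Throughout, $\lambda=e^\eps$ and logarithms are natural. The mechanism is \emph{$(\eps,\delta)$-locally differentially private} \cite{DKM} if $Q(S|i)\le\lambda Q(S|j)+\delta$ for all inputs $i,j$ and all sets $S$ of outputs. Maximizing over $S$ gives the equivalent condition
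\begin{equation}\label{eq:ldp}
C_{ij}(Q):=\sum_y c_{ij}(Q_y)\le\delta\quad\text{for all }i\ne j,\qquad\text{where }c_{ij}(q):=(q_i-\lambda q_j)_+ .
\end{equation}
We denote the set of these mechanisms by $\cD$. For $\delta=0$, condition \eqref{eq:ldp} constrains each column separately. For $\delta>0$, all the columns draw on $k(k-1)$ shared budgets.

\subsection{Information theoretic utilities}

Let $\mu:\R_+^k\to\R$ be sublinear, that is, positively homogeneous and subadditive. As in \cite{KOV}, we study
\begin{equation}\label{eq:opt}
\OPT(\delta):=\max_{Q\in\cD}U(Q),\qquad U(Q)=\sum_y\mu(Q_y).
\end{equation}
Such a $U$ cannot increase under post-processing $Q\mapsto QW$. There are two main examples, in which all priors are strictly positive. In hypothesis testing the data follow $P_0$ or $P_1$. For convex $f$ on $(0,\infty)$ with $f(1)=0$, the $f$-divergence between the two output distributions corresponds to
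\[
\mu(q)=(P_1\cdot q)\,f\!\left(\frac{P_0\cdot q}{P_1\cdot q}\right).
\]
In information preservation the data follow $P$, and the mutual information between input and output corresponds to
\[
\mu(q)=\sum_iP(i)\,q_i\log\frac{q_i}{P\cdot q}.
\]

\subsection{Our contributions}

We identify a finite family of column patterns such that every mechanism in $\cD$ is a post-processing of one built from these patterns. Problem \eqref{eq:opt} thereby becomes a linear program, which has a solution with at most $k^2$ outputs. This answers the question raised in \cite[Section 5]{KOV}, and it contains Theorems 2 and 4 of that paper as the case $\delta=0$. For all $\eps>0$ and $0<\delta<1$, we prove that neither the number of outputs nor the family of patterns can be reduced. We also characterize the mechanisms in $\cD$ that are maximal in Blackwell's order \cite{Bla}.

We then solve the linear program in several cases. For smooth, strictly convex $f$-divergences and large $\eps$, the solution is a new mechanism with at most $3k-2$ outputs. For mutual information with a uniform prior, staircases with at most three levels suffice for all $\eps>0$ and all $\delta$. In an explicit range of parameters, this utility already requires all $k^2$ outputs.

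\subsection{Related work}

For $\delta=0$, the optimality of two-level staircases is due to \cite{KOV}. Extreme points of the privacy polytope were studied in \cite{HLM}. Factorization through staircases and Blackwell maximality were developed in \cite{CN,FMPD,AG,NPL}. Subset selection maximizes mutual information under a uniform prior \cite{Wang}; see also \cite{YB}. For $f$-divergences, Ghazi, Nasser, Calmon and Issa \cite{GNCI}, building on \cite{PAJL}, recently showed that randomized response on blocks of the likelihood ratio order is optimal, and they obtained an $O(k^3)$ algorithm.

For $\delta>0$, the exact results we know of restrict the alphabets, the utility or $\eps$. The quaternary mechanism is optimal for $k=2$ \cite{KOV}. The extreme mechanisms with two outputs were found in \cite{NTL}, and contraction bounds for hockey-stick divergences appear in \cite{ZADC,NGH}. For $\eps=0$, extreme points were classified for at most three outputs \cite{EJ} and for at most three inputs \cite{RVKS}. The latter paper notes that an extreme point has at most $2^k-1$ nonzero columns, which we improve to $k(k+1)/2$.

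Two ideas are taken from \cite{KOV}: splitting columns into extreme rays, and proving optimality by a dual solution constructed asymptotically in $\eps$. The additional step here is to split each column inside a cone on which all the functions $c_{ij}$ are linear, so that splitting consumes none of the budgets.

\subsection{Organization}

Section \ref{sec:main} states the general results. Sections \ref{sec:hyp} and \ref{sec:info} treat hypothesis testing and information preservation. Section \ref{sec:disc} discusses extensions and what remains open. The proofs are in Sections \ref{sec:pmain}--\ref{sec:pinfo}.

\section{Main Results}\label{sec:main}

\subsection{Optimality of multilevel staircase mechanisms}

\begin{definition}
The \emph{tie graph} of a nonzero $q\in\R_+^k$ has vertex set $\operatorname{supp}q$, and it has an edge $\{i,j\}$ whenever $q_i=\lambda q_j$. A \emph{pattern} is a vector whose tie graph is connected and whose smallest positive entry is $1$. The set of patterns is denoted by $\cV$. A \emph{multilevel staircase mechanism} is a mechanism whose columns are multiples of patterns.
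\end{definition}

For $\eps=0$, the patterns are the indicator vectors of nonempty sets. For $\eps>0$, they are the unit vectors $e_i$ and the vectors whose positive entries take exactly the values $1,\lambda,\dots,\lambda^m$ for some $m\ge1$. Thus $|\cV|=2F_k-2^k+k$ for $\eps>0$, where $F_k$ is the number of ordered partitions of $[k]$. For $k=3$ there are $21$ patterns, namely the permutations of
\[
(1,0,0),\quad(\lambda,1,0),\quad(\lambda,1,1),\quad(\lambda,\lambda,1),\quad(\lambda^2,\lambda,1).
\]
Randomized response is built from the patterns $r_i:=\one+(\lambda-1)e_i$.

\begin{theorem}\label{thm:sc}
Let $\eps\ge0$ and $0\le\delta\le1$.
\begin{enumerate}
\item[(a)] Every $Q\in\cD$ is a post-processing of a multilevel staircase mechanism in $\cD$.
\item[(b)] For every sublinear $\mu$, problem \eqref{eq:opt} is solved by a multilevel staircase mechanism with at most $k^2$ outputs.
\item[(c)] For any fixed output alphabet, every extreme point of the polytope of mechanisms in $\cD$ has at most $k^2$ nonzero columns.
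\end{enumerate}
If $\eps=0$, the bound $k^2$ in (b) and (c) improves to $k(k+1)/2$.
\end{theorem}

Call $Q\in\cD$ \emph{maximal} if, whenever $Q$ is a post-processing of some $Q'\in\cD$, the mechanism $Q'$ is also a post-processing of $Q$.

\begin{theorem}\label{thm:max}
A mechanism $Q\in\cD$ is maximal if and only if, for every nonzero column $q$, the edges $\{i,j\}$ with $q_i=\lambda q_j$ and $C_{ij}(Q)=\delta$ form a connected graph on $\operatorname{supp}q$.
\end{theorem}

\subsection{Combinatorial representation}

After proportional columns are merged, a multilevel staircase mechanism has columns $\theta_vv$, $v\in\cV$, for some weights $\theta_v\ge0$.

\begin{theorem}\label{thm:lp}
For all $\eps\ge0$, $0\le\delta\le1$ and sublinear $\mu$, the number $\OPT(\delta)$ is the value of the linear program
\begin{equation}\label{eq:lp}
\begin{aligned}
\underset{\theta\ge0}{\text{\rm maximize}}\quad&\sum_{v\in\cV}\mu(v)\,\theta_v\\
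\text{\rm subject to}\quad&\sum_{v\in\cV}\theta_vv=\one,\qquad\sum_{v\in\cV}\theta_vc_{ij}(v)\le\delta\quad(i\ne j).
\end{aligned}
\end{equation}
Every optimal $\theta$ gives an optimal mechanism with columns $\theta_vv$.
\end{theorem}

If $\delta=0$ and $\eps>0$, the inequalities eliminate all patterns outside $\{1,\lambda\}^k$. Only the $k$ equations remain, and we recover the linear program of \cite{KOV} and its bound of $k$ outputs. If $k=2$, the patterns $e_1,e_2,r_1,r_2$ are those of the quaternary mechanism.

\subsection{Tightness}

\begin{theorem}\label{thm:tight}
Let $k\ge2$, $\eps>0$ and $0<\delta<1$.
\begin{enumerate}
\item[(a)] There is a sublinear $\mu$ for which every optimal mechanism has at least $k^2$ outputs.
\item[(b)] For each $v\in\cV$, there is a sublinear $\mu$ for which every optimal mechanism has a nonzero column proportional to $v$.
\item[(c)] A deterministic algorithm that computes $\OPT(\delta)$ for every sublinear $\mu$ from evaluations of $\mu$ must make $|\cV|$ evaluations in the worst case.
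\end{enumerate}
\end{theorem}

The program \eqref{eq:lp} uses exactly $|\cV|$ evaluations, so it is optimal in the sense of (c).

\subsection{Leaky mechanisms}

A \emph{mixture} of mechanisms runs one of them, chosen independently of the input, and reports which one was run. Both $U$ and $C_{ij}$ are linear under mixtures. The \emph{leaky version} of an $\eps$-locally differentially private mechanism is its mixture with the identity mechanism $I$, where $I$ has probability $\delta$. It satisfies $C_{ij}=\delta$ for all $i\neq j$. The quaternary mechanism is leaky binary randomized response, so it is natural to ask when a leaky mechanism is optimal. The answer does not depend on $\delta$.

\begin{proposition}\label{prop:leak}
We have $\OPT(\delta)\ge\delta\,U(I)+(1-\delta)\OPT(0)$, and the right side is the best utility of a leaky mechanism. Equality holds either for all $\delta\in(0,1)$ or for none.
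\end{proposition}

\begin{proof}
Taking mixtures shows that $\OPT$ is concave. Also $\OPT(1)=U(I)$, since every mechanism is a post-processing of $I$. A concave function that meets its chord at an interior point coincides with the chord.
\end{proof}

\section{Hypothesis Testing}\label{sec:hyp}

Put $L_i=P_0(i)/P_1(i)$. Replacing the rows of symbols with equal $L_i$ by their $P_1$-weighted average preserves \eqref{eq:ldp} and both output distributions. We may therefore merge such symbols, and we assume $L_1<\dots<L_k$. In this section $\eps>0$.

\subsection{Optimality of the leaky binary mechanism}

Let $T=\{i:L_i\ge1\}$. The binary mechanism of \cite{KOV} applies binary randomized response to the indicator of $T$. Its two outputs have likelihood ratios
\[
t^-=\frac{1+(\lambda-1)P_0(T^c)}{1+(\lambda-1)P_1(T^c)}<1<t^+=\frac{1+(\lambda-1)P_0(T)}{1+(\lambda-1)P_1(T)}.
\]

\begin{theorem}\label{thm:bin}
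Let $0\le\delta<1$. The leaky binary mechanism maximizes all $f$-divergences over $\cD$ simultaneously if and only if no $L_i$ lies in $(t^-,t^+)$.
\end{theorem}

If no $L_i$ equals $1$, this condition holds for all small $\eps$.

\subsection{Optimality of the split randomized response mechanism}

For $1<z<k$, define two patterns with the entry $\lambda^2$ in position $z$:
\[
v_z^-=(\lambda,\dots,\lambda,\lambda^2,1,\dots,1),\qquad v_z^+=(1,\dots,1,\lambda^2,\lambda,\dots,\lambda).
\]
They satisfy
\begin{equation}\label{eq:exch}
v_z^-+v_z^+=(\lambda+1)r_z+(\lambda^2-\lambda)e_z,\qquad c_{ij}(v_z^-)+c_{ij}(v_z^+)=(\lambda^2-\lambda)\,c_{ij}(e_z).
\end{equation}
Leaky randomized response gives weight $\delta$ to each $e_z$ and weight $(1-\delta)/(\lambda+k-1)$ to each $r_z$. Let
\begin{equation}\label{eq:t}
t=\min\Big\{\frac{\delta}{\lambda^2-\lambda},\ \frac{1-\delta}{(\lambda+1)(\lambda+k-1)}\Big\}.
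\end{equation}
The \emph{split randomized response mechanism} is obtained from it as follows. For each $1<z<k$, remove weight $(\lambda^2-\lambda)t$ from $e_z$ and weight $(\lambda+1)t$ from $r_z$, and give weight $t$ to each of $v_z^-$ and $v_z^+$. By \eqref{eq:exch}, the result is a mechanism with $C_{ij}=\delta$ for all $i\ne j$. It has at most $3k-2$ outputs, and it depends on $P_0$ and $P_1$ only through the order of the $L_i$.

\begin{theorem}\label{thm:rr}
Let $f$ be twice continuously differentiable with $f''>0$. There is $\eps^*=\eps^*(P_0,P_1,f)$ such that, for all $\eps\ge\eps^*$ and $0<\delta<1$, split randomized response maximizes the $f$-divergence over $\cD$. If moreover $k\ge3$, no leaky mechanism is optimal.
\end{theorem}

This covers the Kullback--Leibler, $\chi^2$ and squared Hellinger divergences. In particular, the leaky version of the optimal pure mechanism of \cite{GNCI} is in general not optimal.

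\subsection{The intermediate regime}

For arbitrary $\eps$, a routine discretization of $f$ replaces \eqref{eq:lp} by a program of polynomial size.

\begin{proposition}\label{prop:apx}
Let $\delta>0$, $0<\eta<1/2$, $p_*=\min_iP_1(i)$ and $m=\lceil\eta^{-1}\log(1/(\eta\delta p_*))\rceil$. For every $f$, a linear program with $O(mk^2)$ variables and constraints yields a mechanism in $\cD$ with $f$-divergence at least $(1-2\eta)\OPT(\delta)$.
\end{proposition}

\section{Information Preservation}\label{sec:info}

In this section $U$ is mutual information, so $U(I)=H(P)$.

\subsection{Optimality of leaky mechanisms}

\begin{theorem}\label{thm:mi}
For every $P$ there are $0<\eps_1<\eps_2<\infty$ such that the following holds for all $0\le\delta\le1$.
\begin{enumerate}
\item[(a)] If $0<\eps\le\eps_1$, then $\OPT(\delta)=\delta H(P)+(1-\delta)\OPT(0)$. That is, the leaky version of any optimal pure mechanism is optimal.
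\item[(b)] If $\eps\ge\eps_2$, then leaky randomized response is optimal.
\end{enumerate}
\end{theorem}

\subsection{Optimality of three-level mechanisms}

For a nonzero $v\in\R_+^k$, let $N(v)=\sum_iv_i$, let $H(v)$ be the entropy of $v/N(v)$, and put
\[
\delta(v)=\frac{\sum_{i\ne j}c_{ij}(v)}{(k-1)N(v)}\in[0,1].
\]
The \emph{orbit mechanism} $O_v$ has the distinct permutations of $v$, all with the same weight, as its columns. By symmetry, $C_{ij}(O_v)=\delta(v)$ for all $i\ne j$. Under the uniform prior, $U(O_v)=\log k-H(v)$.

For integers $s\ge1$ and $c\ge0$ with $s+c<k$, let $v_{s,c}$ have $s$ entries $\lambda^2$, $c$ entries $1$, and all other entries $\lambda$. Its orbit mechanism reports an ordered partition of $[k]$ into three classes. The probability of a report is proportional to $\lambda^2$, $\lambda$ or $1$, according to the class containing the input. The case $c=0$ is subset selection.

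\begin{theorem}\label{thm:unif}
Let $P$ be uniform, $\eps>0$ and $0\le\delta\le1$. Let $\mathcal F$ consist of $e_1$ and the $O(k^2)$ vectors $v_{s,c}$. Then
\[
\OPT(\delta)=\log k-\min\Big\{\sum_{v\in\mathcal F}\pi_vH(v)\ :\ \pi\text{ a distribution on }\mathcal F,\ \sum_{v\in\mathcal F}\pi_v\delta(v)\le\delta\Big\}.
\]
The optimum is attained by a mixture of at most two of the mechanisms $O_v$, $v\in\mathcal F$.
\end{theorem}

The third level is needed. Between the two leaky regimes of Theorem \ref{thm:mi}, mutual information can attain the worst case of Theorem \ref{thm:sc}.

\begin{theorem}\label{thm:ksq}
Let $P$ be uniform, $k\ge15$, $2\log k\le\eps\le k/2-2$ and $0<\delta\le1/k$. Up to relabelling outputs and merging proportional columns, the optimal mechanism is unique. It is a mixture of randomized response and $O_{v_{1,1}}$, and it has exactly $k^2$ outputs.
\end{theorem}

This mechanism is not leaky. In fact, it satisfies pure $2\eps$-local differential privacy.

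\section{Discussion}\label{sec:disc}

\noindent\textbf{Other privacy constraints.}
Consider any $E$ constraints of the form $\sum_y(Q(y|i)-\lambda_eQ(y|j))_+\le\delta_e$, where the pair $(i,j)$ depends on $e$. Define ties by $q_i=\lambda_eq_j$. The proofs of Theorems \ref{thm:sc}--\ref{thm:lp} then apply unchanged, and they give at most $k+E$ outputs. This includes approximate differential privacy in the central model on a finite set of databases, as well as several $(\eps,\delta)$ guarantees imposed at once.

\medskip\noindent\textbf{What remains open.}
Theorem \ref{thm:tight}(c) excludes an efficient exact algorithm for general utilities given by evaluations, but not for a specific utility. For $f$-divergences with $\delta>0$ and intermediate $\eps$, we have an approximation scheme but no exact polynomial time counterpart of \cite{GNCI}. For mutual information with a nonuniform prior and intermediate $\eps$, we have only \eqref{eq:lp}. The thresholds in Theorems \ref{thm:rr} and \ref{thm:mi} are not explicit, and we do not claim that the bound $k(k+1)/2$ for $\eps=0$ is always tight.

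\section{Proofs of the Main Results}\label{sec:pmain}

\begin{lemma}\label{lem:split}
Every $q\in\R_+^k$ can be written as $q=\sum_{v\in\cV}\theta_vv$ with $\theta\ge0$, in such a way that $c_{ij}(q)=\sum_v\theta_vc_{ij}(v)$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of $u\in\R_+^k$ such that, for all $i\ne j$, we have $u_i\ge\lambda u_j$ if $q_i\ge\lambda q_j$, and $u_i\le\lambda u_j$ otherwise. This is a pointed polyhedral cone that contains $q$, and every $c_{ij}$ is linear on it. It suffices to show that a vector $u$ spanning an extreme ray of $\mathcal K$ has a connected tie graph.

Suppose not, and let $u'$ be the restriction of $u$ to one component, extended by zero. If $u_i=\lambda u_j$, then $i$ and $j$ are both outside the support or both in the same component, so $u'_i=\lambda u'_j$. If $u_i=0$, then $u_i'=0$. Thus every defining inequality of $\mathcal K$ that is tight at $u$ is tight at $u'$. Hence $u\pm\eta u'\in\mathcal K$ for small $\eta>0$. Since $u'$ is not proportional to $u$, the ray is not extreme.
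\end{proof}

\subsection{Proof of Theorems \ref{thm:sc} and \ref{thm:lp}}

Given $Q\in\cD$, write $Q_y=\sum_v\theta_{yv}v$ as in Lemma \ref{lem:split}, and put $\theta_v=\sum_y\theta_{yv}$. The matrix $\tilde Q$ with columns $\theta_vv$ is row-stochastic and has $C_{ij}(\tilde Q)=C_{ij}(Q)$. Moreover $Q=\tilde QW$, where $W(y|v)=\theta_{yv}/\theta_v$ for $\theta_v>0$. This proves Theorem \ref{thm:sc}(a).

The vector $\theta$ is feasible for \eqref{eq:lp}, and $U(Q)\le\sum_v\theta_v\mu(v)$ by sublinearity. Conversely, each feasible $\theta$ defines a mechanism in $\cD$ with utility $\sum_v\theta_v\mu(v)$. This proves Theorem \ref{thm:lp}.

The feasible set of \eqref{eq:lp} is nonempty and bounded. Apart from nonnegativity, it has $k+k(k-1)=k^2$ constraints. An optimal vertex therefore has at most $k^2$ nonzero coordinates, which gives Theorem \ref{thm:sc}(b).

If $Q$ has more than $k^2$ nonzero columns, there are numbers $t_y$ indexed by these columns, not all zero, with $\sum_yt_yQ_y=0$ and $\sum_yt_yc_{ij}(Q_y)=0$ for all $i\ne j$. For small $\eta$, the two matrices with columns $(1\pm\eta t_y)Q_y$ lie in $\cD$ and average to $Q$. This gives (c).

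Finally, if $\eps=0$ then $c_{ij}(q)-c_{ji}(q)=q_i-q_j$. In both arguments, the constraints with $i>j$ are then redundant, and $k+\binom k2$ constraints remain.\qed

\subsection{Proof of Theorem \ref{thm:max}}

Suppose the graphs are connected, and let $Q=Q'W$ with $Q'\in\cD$. Then $Q_y=\sum_zW(y|z)Q'_z$. If $C_{ij}(Q)=\delta$, then
\[
\delta=\sum_yc_{ij}(Q_y)\le\sum_y\sum_zW(y|z)\,c_{ij}(Q'_z)\le\delta,
\]
so the first inequality is an equality for each $y$. Suppose also that $Q(y|i)=\lambda Q(y|j)$. Then the numbers $Q'(z|i)-\lambda Q'(z|j)$ with $W(y|z)>0$ are nonpositive and have weighted sum zero, so they all vanish. These columns $Q'_z$ also vanish outside $\operatorname{supp}Q_y$. By connectivity, $Q'_z=t_{zy}Q_y$ for some $t_{zy}\ge0$ whenever $W(y|z)>0$. Then $W'(z|y)=W(y|z)t_{zy}$ is a channel on the nonzero columns of $Q$, and $Q'=QW'$.

Conversely, suppose the graph of a column $q$ is disconnected. Let $q'$ be the restriction of $q$ to one component, and replace $q$ by the two columns $(q\pm\eta q')/2$. If $C_{ij}(Q)=\delta$, a tie $q_i=\lambda q_j$ persists in both new columns, and for small $\eta$ so does a strict inequality. Hence $C_{ij}$ is unchanged. The other constraints have slack, so they still hold for small $\eta$. The mechanism $Q$ is a post-processing of the new one. The new one is not a post-processing of $Q$, because the utility $\sum_y\|Q_y\|_2$ has strictly increased.\qed

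\subsection{Proof of Theorem \ref{thm:tight}}

Let $\Phi=\sum_{i\ne j}c_{ij}$. For a pattern $v$, define the linear function
\[
\ell_v(q)=\sum_{i\ne j}s_{ij}(q_i-\lambda q_j)-\sum_{i\notin\operatorname{supp}v}q_i,
\]
where $s_{ij}$ is $1$, $\frac12$ or $0$ according as $v_i-\lambda v_j$ is positive, zero or negative. Then $\ell_v\le\Phi$ on $\R_+^k$, with equality at $v$. Equality at $q$ forces $q$ to vanish off $\operatorname{supp}v$ and to satisfy all the ties of $v$. By connectivity, equality holds exactly on the ray through $v$.

Write $\hat v=(v,(c_{ij}(v))_{i\ne j})\in\R^{k^2}$. Call $V\subseteq\cV$ \emph{rigid} if the vectors $\hat v$, $v\in V$, are linearly independent and $\sum_{v\in V}\theta_v\hat v=(\one,\delta\one)$ for some strictly positive $\theta$. For a rigid $V$, take $\mu=\max_{v\in V}\ell_v$. (Adding a multiple of $N(q)$ makes $\mu$ nonnegative and changes $U$ by a constant.) Every $Q\in\cD$ satisfies
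\[
U(Q)\le\sum_y\Phi(Q_y)\le k(k-1)\delta .
\]
Equality holds exactly when all columns are multiples of members of $V$ and $C_{ij}(Q)=\delta$ for all $i\neq j$. The weights $\theta$ achieve this, and by independence no other weights do. So every optimal mechanism uses every pattern of $V$.

\emph{Part (b).} If $\delta(v)\ge\delta$, mix $O_v$ with randomized response. Otherwise, mix it with $I$. In both cases some mixture has all $C_{ij}=\delta$ and gives $O_v$ positive probability. Hence the polytope $\{\theta\ge0:\sum_u\theta_u\hat u=(\one,\delta\one)\}$ has a point, and therefore a vertex, with $\theta_v>0$. The support of this vertex is a rigid set containing $v$.

\emph{Part (c).} Run the algorithm on $\mu=\Phi$, whose optimal value is $k(k-1)\delta$. If it makes fewer than $|\cV|$ evaluations, it misses the open ray through some pattern $v$. For small $\eta>0$, the sublinear function $\max\{\Phi,\ell_v+\eta N\}$ agrees with $\Phi$ at all the evaluated points. Under this function, the mixture from part (b) has utility greater than $k(k-1)\delta$. So the algorithm is wrong on one of the two functions.

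\emph{Part (a).} We need a rigid set of size $k^2$. For $k=2$, take $\{e_1,e_2,r_1,r_2\}$. For $k\ge3$ there are two cases. In both we use that $r_1,\dots,r_k$ are linearly independent, since $\lambda>1$.

Suppose $\delta<\frac{k-2}{k-1}$. Take the $k$ patterns $r_z$ and the $k(k-1)$ patterns $u_{ij}=\lambda e_i+e_j$. Since $\delta(u_{ij})=\frac{k-2}{k-1}$, a mixture of the two orbit mechanisms supplies positive weights. To check independence, suppose $\sum\theta_{ij}\hat u_{ij}+\sum\beta_z\hat r_z=0$, and put $\sigma_{ij}=\lambda\theta_{ij}+\theta_{ji}$. The $c_{il}$-coordinate gives $\sum_{j\ne i,l}\sigma_{ij}=0$ for every $l\ne i$. So $\sigma_{il}$ does not depend on $l$, and then $(k-2)\sigma_{il}=0$. Since $\lambda>1$, we get $\theta=0$, and then $\beta=0$.

Suppose $\delta\ge\frac{k-2}{k-1}$. Take the $k$ patterns $e_z$ and the $k(k-1)$ patterns $p_{ij}$ that have $\lambda^2$ at $i$, $1$ at $j$, and $\lambda$ elsewhere. The only nonzero cost of $p_{ij}$ is $c_{ij}(p_{ij})=\lambda^2-\lambda$. Hence $\delta(p_{ij})<\frac1{k-1}\le\delta<1$, and a mixture again supplies positive weights. Suppose $\sum\theta_{ij}\hat p_{ij}+\sum\beta_z\hat e_z=0$. The $c_{ij}$-coordinate gives $(\lambda^2-\lambda)\theta_{ij}=-\beta_i$, so $\theta_{ij}=\theta_i$ depends only on $i$. The $z$-th of the first $k$ coordinates then reads
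\[
\big((k-2)\lambda+1\big)\Big(\lambda\theta_z+\sum_{i\ne z}\theta_i\Big)=0.
\]
Thus $r_z\cdot\theta=0$ for all $z$, so $\theta=0$ and $\beta=0$.\qed

\subsection{Dual certificates}

For $a\in\R^k$ and weights $w_{ij}\ge0$, put
\[
G(q)=a\cdot q+\sum_{i\ne j}w_{ij}c_{ij}(q)-\mu(q).
\]
Call $(a,w)$ a \emph{certificate} if $G(v)\ge0$ for every pattern $v$. By Lemma \ref{lem:split} and sublinearity, we then have $G\ge0$ on all of $\R_+^k$. Every mechanism satisfies the identity
\begin{equation}\label{eq:cs}
U(Q)=\sum_ia_i+\delta\sum_{i\ne j}w_{ij}-\sum_yG(Q_y)-\sum_{i\ne j}w_{ij}\big(\delta-C_{ij}(Q)\big).
\end{equation}
The dual of \eqref{eq:lp} minimizes $\sum a_i+\delta\sum w_{ij}$ over certificates, so the minimum equals $\OPT(\delta)$. We draw two conclusions from \eqref{eq:cs}. First, if a certificate has $G=0$ on the columns of a mechanism with all $C_{ij}=\delta$, then the mechanism and the certificate are both optimal. Second, for an optimal certificate, $G$ vanishes on the columns of every optimal mechanism.

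It is often convenient to use the loss $\Lambda(q)=\sum_iq_i\mu(e_i)-\mu(q)$. Since $c_{ij}(q)=q_i-\min(q_i,\lambda q_j)$, we have
\begin{equation}\label{eq:G}
G(q)=\Lambda(q)-\sum_{i\ne j}w_{ij}\min(q_i,\lambda q_j)+b\cdot q,\qquad b_i=G(e_i).
\end{equation}
We may specify a certificate by $(b,w)$ instead of $(a,w)$.

\subsection{Patterns for large $\eps$}\label{sec:large}

Rescale each pattern to have largest entry $1$. Its entries are then $q_j=\lambda^{-h(j)}$, where the depth function $h:[k]\to\{0,1,2,\dots\}\cup\{\infty\}$ ranges over a finite set that does not depend on $\lambda$. All limits below are taken as $\lambda\to\infty$ with $h$ fixed.

Suppose the set $S$ of indices of depth $0$ has at least two elements. Then $\Lambda(q)\to\Lambda(\one_S)$, where $\one_S$ is the indicator vector of $S$. This limit is positive for mutual information, and also for the divergences of Theorem \ref{thm:rr}, by strict convexity of $f$. Our certificates will have $b,w\to0$, so $G(q)>0$ for such patterns when $\lambda$ is large.

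Otherwise $S=\{z\}$. Let $A$, $B$ and $R$ be the sets of indices of depth $1$, depth $2$ and depth at least $3$. If $A=\emptyset$, then $q=e_z$. Inspecting each pair $(i,j)$ gives
\begin{equation}\label{eq:min}
\sum_{i\ne j}w_{ij}\min(q_i,\lambda q_j)=\sum_{j\in A}w_{zj}+\frac1\lambda\sum_{j\in B}w_{zj}+\frac1\lambda\sum_{i\in A}\ \sum_{j\notin R\cup\{i\}}w_{ij}+O\Big(\frac{\max|w_{ij}|}{\lambda^2}\Big).
\end{equation}

We will also use the following consequence of the continuity of matrix inversion.

\begin{lemma}\label{lem:cont}
Let finitely many affine functions $\varphi^\lambda_h:\R^d\to\R$ converge coefficientwise to affine functions $\varphi_h$. Let $Z$ be a set of $d$ indices such that the system $\varphi_h(\tau)=0$, $h\in Z$, has a unique solution $\tau^*$. Suppose $\varphi_h(\tau^*)>0$ for $h\notin Z$. Then for large $\lambda$ there are $\tau_\lambda\to\tau^*$ such that $\varphi_h^\lambda(\tau_\lambda)=0$ for $h\in Z$ and $\varphi^\lambda_h(\tau_\lambda)>0$ for $h\notin Z$.
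\end{lemma}

\section{Proofs for Hypothesis Testing}\label{sec:phyp}

\subsection{Proof of Theorem \ref{thm:bin}}

Let $M_0,M_1$ be the output distributions. For $\gamma>0$, put
\[
E_\gamma(Q)=\max_S\big(M_0(S)-\gamma M_1(S)\big),\qquad E(\gamma)=\sum_i(P_0(i)-\gamma P_1(i))_+ .
\]
On $[L_1,L_k]$, a convex $f$ is an affine function plus a nonnegative integral of the functions $t\mapsto(t-\gamma)_+$. So a mechanism maximizes all $f$-divergences if and only if it maximizes every $E_\gamma$.

We first compute the maximum of $E_\gamma$, by a calculation in the spirit of \cite{NTL,ZADC,NGH}. Fix $S$, and let $m$ and $M$ be the least and greatest values of $Q(S|i)$. Then
\[
M_0(S)-\gamma M_1(S)\le M\,E(\gamma)-m\,\big(E(\gamma)-1+\gamma\big).
\]
Privacy gives $M\le\lambda m+\delta$ and $1-m\le\lambda(1-M)+\delta$. Together with $0\le m\le M\le1$, these inequalities define the polygon with vertices $(0,0)$, $(0,\delta)$, $(\frac{1-\delta}{\lambda+1},\frac{\lambda+\delta}{\lambda+1})$, $(1-\delta,1)$ and $(1,1)$. Evaluating at the vertices gives
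\begin{equation}\label{eq:E}
E_\gamma(Q)\le\delta E(\gamma)+(1-\delta)\max\{0,\,1-\gamma,\,\psi(\gamma)\},\qquad\psi(\gamma)=\frac{(\lambda-1)E(\gamma)+1-\gamma}{\lambda+1}.
\end{equation}
Leaky binary randomized response applied to the indicator of $\{i:L_i>\gamma\}$ attains this bound.

For the leaky binary mechanism, $E_\gamma$ is given by the right side of \eqref{eq:E} with $\psi$ replaced by the affine function
\[
\psi_T(\gamma)=\frac{(\lambda-1)\big(P_0(T)-\gamma P_1(T)\big)+1-\gamma}{\lambda+1}\le\psi(\gamma).
\]
We have $\psi_T(t^+)=0$ and $\psi_T(t^-)=1-t^-$. On $(t^-,t^+)$ we have $\psi_T(\gamma)>\max\{0,1-\gamma\}$.

If some $L_i$ lies in $(t^-,t^+)$, then $\psi$ has a kink there. So $\psi>\psi_T$ at some point of the interval, and the mechanism is not optimal for that $\gamma$. If no $L_i$ lies in the interval, then $\psi=\psi_T$ on $[t^-,t^+]$. The slopes of $E$ lie in $[-1,0]$, so $\psi$ is decreasing and $\psi(\gamma)-(1-\gamma)$ is increasing. Hence $\psi\le\max\{0,1-\gamma\}$ outside $[t^-,t^+]$, and the mechanism attains \eqref{eq:E} for every $\gamma$.\qed

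\subsection{Proof of Theorem \ref{thm:rr}}

For $j\ne z$, define the positive constants
\begin{gather*}
g_{zj}=P_1(j)\big[f(L_j)-f(L_z)-f'(L_z)(L_j-L_z)\big],\\
d_{zj}=P_1(j)\,|L_j-L_z|,\qquad\kappa_z=\frac{f''(L_z)}{2P_1(z)}.
\end{gather*}
Consider a pattern $q$ with the single index $z$ at depth $0$, in the notation of Section \ref{sec:large}. Put
\[
p=\sum_{j\in A,\,j>z}d_{zj}\le p_z:=\sum_{j>z}d_{zj},\qquad n=\sum_{j\in A,\,j<z}d_{zj}\le n_z:=\sum_{j<z}d_{zj}.
\]
We have $P_0\cdot q/P_1\cdot q-L_z=\sum_jP_1(j)(L_j-L_z)q_j/P_1\cdot q$. Expanding $f$ to second order at $L_z$ therefore gives
\begin{equation}\label{eq:taylor}
\Lambda(q)=\frac1\lambda\sum_{j\in A}g_{zj}+\frac1{\lambda^2}\Big(\sum_{j\in B}g_{zj}-\kappa_z(p-n)^2\Big)+o(\lambda^{-2}).
\end{equation}

We look for a certificate with $3k-2$ parameters: $\beta_z$ for all $z$, $\alpha_z^+$ for $z<k$, and $\alpha_z^-$ for $z>1$. Set
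\[
b_z=\frac{\beta_z}{\lambda^2},\qquad w_{zj}=\frac{g_{zj}}\lambda-\frac1{\lambda^2}\Big(\sum_{l\ne j}g_{jl}+\alpha_z^\pm d_{zj}\Big),
\]
where the sign is that of $j-z$. For bounded parameters and large $\lambda$, all $w_{zj}$ are positive. The quantity $\lambda^2G(q)$ is affine in the parameters. By \eqref{eq:G}, \eqref{eq:min} and \eqref{eq:taylor}, it converges coefficientwise to
\begin{equation}\label{eq:lim}
\phi_z(p,n)+\sum_{i\in A,\,j\in R}g_{ij},\qquad\text{where }\phi_z(p,n)=\beta_z+\alpha_z^+p+\alpha_z^-n-\kappa_z(p-n)^2.
\end{equation}
This includes $q=e_z$, for which $A=\emptyset$.

We make two choices of the parameters, given by the identities
\begin{align*}
\text{(I)}\qquad\phi_z(p,n)&=\kappa_z\big[p(p_z-p)+n(n_z-n)+2(p_z-p)(n_z-n)\big],\\
\text{(II)}\qquad\phi_z(p,n)&=\kappa_z\big[p(p_z-p)+n(n_z-n)+2pn\big].
\end{align*}
Both right sides have quadratic part $-\kappa_z(p-n)^2$, as required. Both are nonnegative on $[0,p_z]\times[0,n_z]$.

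Let $1<z<k$. The zeros of (I) are the corners $(0,n_z)$, $(p_z,0)$ and $(p_z,n_z)$. The zeros of (II) are the corners $(0,n_z)$, $(p_z,0)$ and $(0,0)$. The second term of \eqref{eq:lim} is positive unless $A$ or $R$ is empty. So \eqref{eq:lim} vanishes exactly at $v_z^-,v_z^+,r_z$ under (I), and exactly at $v_z^-,v_z^+,e_z$ under (II). For $z\in\{1,k\}$ the rectangle is a segment, the two choices agree, and \eqref{eq:lim} vanishes exactly at $e_z$ and $r_z$.

In each case the zeros are affinely independent points $(p,n)$, so the vanishing conditions determine the parameters uniquely. By Lemma \ref{lem:cont} and Section \ref{sec:large}, for all large $\lambda$ there are two certificates, neither depending on $\delta$, whose zeros among the patterns are exactly
\begin{align*}
Z_{\rm I}&=\{e_1,e_k,r_1,r_k\}\cup\{v_z^-,v_z^+,r_z:1<z<k\},\\
Z_{\rm II}&=\{e_1,e_k,r_1,r_k\}\cup\{v_z^-,v_z^+,e_z:1<z<k\}.
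\end{align*}

If the first term in \eqref{eq:t} is the minimum, split randomized response uses only patterns of $Z_{\rm I}$. Otherwise it uses only patterns of $Z_{\rm II}$. It has all $C_{ij}=\delta$, so it is optimal by \eqref{eq:cs}.

Now let $k\ge3$. For small $\delta>0$ the first certificate is optimal, and it has $G(e_2)>0$. Every leaky mechanism has the column $\delta e_2$, so none is optimal. By Proposition \ref{prop:leak}, the same holds for all $\delta\in(0,1)$.\qed

\subsection{Proof of Proposition \ref{prop:apx}}

Subtracting a supporting line at $1$ changes no divergence, so assume $f\ge0$. If $f(L_k)>0$, choose points $t_r\in[1,L_k]$ with $f(t_r)=(1-\eta)^rf(L_k)$ for $0\le r\le m$. Choose points in $[L_1,1]$ in the same way. Let $\tilde f$ be the maximum of $0$ and of supporting lines at the chosen points. Since $f$ is monotone on each side of $1$, on $[L_1,L_k]$ we have
\[
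f\ \ge\ \tilde f\ \ge\ (1-\eta)f-(1-\eta)^m\max\{f(L_1),f(L_k)\}.
\]
The last maximum is at most $U(I)/p_*$, and $\delta U(I)\le\OPT(\delta)$. So the subtracted term is at most $\eta\,\OPT(\delta)$. A mechanism that is optimal for $\tilde f$ therefore has $f$-divergence at least $(1-2\eta)\OPT(\delta)$.

Merging outputs on which the same line is active preserves privacy and the $\tilde f$-divergence. We may thus index the outputs by the at most $2m+3$ lines $t\mapsto\alpha_yt+\beta_y$, and maximize $\sum_y(\alpha_yP_0+\beta_yP_1)\cdot Q_y$ subject to \eqref{eq:ldp}. With one auxiliary variable for each $c_{ij}(Q_y)$, this is a linear program of the stated size.\qed

\section{Proofs for Information Preservation}\label{sec:pinfo}

Write $P_i=P(i)$. Then $\mu\ge0$, $\mu(e_i)=-P_i\log P_i$, and
\[
\Lambda(q)=\sum_iP_iq_i\log\frac{P\cdot q}{P_iq_i}.
\]

\subsection{Proof of Theorem \ref{thm:mi}}

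\emph{Part (a).} Here $\eps\to0$, and implied constants depend only on $P$. A pattern $v$ of full support equals $\one+O(\eps)$. Hence, with $\bar v=P\cdot v$,
\[
0\le\mu(v)\le\sum_iP_i(v_i-\bar v)^2/\bar v=O(\eps^2).
\]
For $\delta=0$, the program \eqref{eq:lp} involves only the patterns in $\{1,\lambda\}^k$, and their weights sum to at most $1$. So $V_0:=\OPT(0)=O(\eps^2)$. By duality there is $a$ with $\sum_ia_i=V_0$ and $a\cdot v\ge\mu(v)\ge0$ for all patterns $v\in\{1,\lambda\}^k$. Consequently $\sum_{i\in S}a_i\ge-V_0/(\lambda-1)$ for every nonempty proper subset $S$. Taking $S=\{i\}$ and its complement shows that $a_i=O(\eps)$.

Define $w_{ij}=(\mu(e_i)-a_i)P_j/(1-P_i)$. Then $w_{ij}\to P_iP_j\,\xi(P_i)>0$, where $\xi(p)=-\log p/(1-p)$ is strictly decreasing on $(0,1)$. We check that $(a,w)$ is a certificate for small $\eps$. There are four kinds of patterns.
\begin{itemize}
\item If $v=e_i$, then $G(v)=0$ by the choice of $w$.
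\item If $v\in\{1,\lambda\}^k$, then $G(v)\ge0$ by the choice of $a$.
\item If $v$ has full support and at least three levels, then $a\cdot v=V_0+a\cdot(v-\one)$ and $\mu(v)$ are $O(\eps^2)$. Some $c_{ij}(v)$ is at least $\lambda^2-\lambda\ge\eps$, so $G(v)>0$.
\item If $v$ has support $S$ with $2\le|S|<k$, then $v\to\one_S$ and $\mu(v)\to-P(S)\log P(S)$. Hence
\[
G(v)\to(1-P(S))\sum_{i\in S}P_i\big(\xi(P_i)-\xi(P(S))\big)>0.
\]
\end{itemize}
The value of this certificate is $V_0+\delta(H(P)-V_0)$, which matches the lower bound in Proposition \ref{prop:leak}.

\emph{Part (b).} Use the notation of Section \ref{sec:large}, and put $g_{zj}=P_j(\eps+1+\log(P_z/P_j))$. Let $q\neq e_z$ be a pattern with the single index $z$ at depth $0$, and let $\rho=\sum_{j\ne z}P_jq_j=O(1/\lambda)$. Then
\begin{align*}
\Lambda(q)&=(P_z+\rho)\log(P_z+\rho)-P_z\log P_z-\sum_{j\ne z}P_jq_j\log(P_jq_j)\\
&=\frac1\lambda\sum_{j\in A}g_{zj}+\frac{2\eps}{\lambda^2}P(B)+O(\lambda^{-2}).
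\end{align*}
Take $b=0$ and $w_{zj}=g_{zj}/\lambda-\eps(1-P_j+\alpha_z)/\lambda^2$, with $k$ parameters $\alpha_z$. For bounded parameters and large $\lambda$, these weights are positive and tend to $0$. Also $G(e_z)=0$. By \eqref{eq:G} and \eqref{eq:min},
\[
\frac{\lambda^2}{\eps}\,G(q)\longrightarrow P(B)+|A|\big(\alpha_z+P(R)\big)
\]
coefficientwise. For the pattern $r_z$ the limit is $(k-1)\alpha_z$. For all the other patterns under consideration, it is positive at $\alpha=0$. Lemma \ref{lem:cont} gives, for large $\lambda$, a certificate that vanishes at every $e_z$ and every $r_z$. By \eqref{eq:cs}, leaky randomized response is optimal.\qed

\subsection{Proof of Theorem \ref{thm:unif}}

Averaging an optimal certificate over the permutations of $[k]$ gives a symmetric optimal certificate. By \eqref{eq:G}, there are then scalars $w\ge0$ and $b$ with
\begin{equation}\label{eq:sym}
kG(q)=\tilde H(q)-wK(q)+bN(q)\ge0\qquad(q\in\R_+^k),
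\end{equation}
where, with $u(x)=x\log x$,
\[
\tilde H(q)=N(q)H(q)=u(N(q))-\sum_iu(q_i),\qquad K(q)=\sum_{i\ne j}\min(q_i,\lambda q_j).
\]
Taking $q=e_1$ shows that $b\ge0$.

\begin{lemma}\label{lem:three}
A pattern at which $G$ vanishes is a unit vector, or a multiple of a permutation of some $v_{s,c}$.
\end{lemma}

\begin{proof}
Let $q$ be such a pattern, not a unit vector. Rescale it so that its two highest levels are $\lambda$ and $1$, and write $N=N(q)$. We must show that no entry is at most $\lambda^{-2}$.

Fix an index with entry $\lambda$, and let $\sigma\ge1$ be the number of other indices with entry at least $1$. Lower the fixed entry by a small $t>0$. This lowers $K$ by $\sigma t$, lowers $N$ by $t$, and lowers $\tilde H$ by $t\log(N/\lambda)+o(t)$. Since $G\ge0=G(q)$,
\[
w\sigma\ \ge\ \log(N/\lambda)+b\ \ge\ \frac{N-\lambda}N\ \ge\ \frac\sigma N .
\]
Therefore $wN\ge1$.

Now suppose $q_j=p\le\lambda^{-2}$, possibly with $p=0$, and choose $i$ with $q_i=1$. Let $q^+$ be $q$ with $q_j$ replaced by $1$, and let $q^-$ be $q$ with $q_i$ replaced by $p$. Consider $G(q^+)+G(q^-)-2G(q)\ge0$. The linear terms cancel, as do the terms $u(q_l)$ and all terms of $K$ that involve a third index. The remaining part of $K$ is
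\[
2+2p-2(\lambda+1)p=2(1-\lambda p).
\]
With $x=(1-p)/N\in(0,1)$, we obtain
\[
2w(1-\lambda p)\le N\big[u(1+x)+u(1-x)\big]\le(2\log2)\,Nx^2 .
\]
The second inequality holds because $(u(1+x)+u(1-x))/x^2$ is a power series with nonnegative coefficients, and its value at $x=1$ is $2\log2$. Since $\lambda p\le\sqrt p<1$, it follows that
\[
wN\le(\log2)\,\frac{(1-p)^2}{1-\sqrt p}=(\log2)(1-\sqrt p)(1+\sqrt p)^2\le\frac{32}{27}\log2<1.
\]
This contradicts $wN\ge1$.
\end{proof}

Let $\theta$ be an optimal solution of \eqref{eq:lp}, and put $\pi_v=\theta_vN(v)/k$. Then $\pi$ is a probability distribution, and the utility is $\log k-\sum_v\pi_vH(v)$. The average of the $C_{ij}$ over $i\neq j$ is $\sum_v\pi_v\delta(v)$, so this sum is at most $\delta$. By \eqref{eq:cs} and Lemma \ref{lem:three}, $\pi$ is supported on $\mathcal F$ up to scaling and permutation. This proves that $\OPT(\delta)$ is at most the stated value.

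Conversely, each feasible $\pi$ on $\mathcal F$ is realized by the corresponding mixture of orbit mechanisms. The minimization has two constraints besides nonnegativity, so it has a solution supported on at most two vectors.\qed

\subsection{Proof of Theorem \ref{thm:ksq}}

By the log-sum inequality, $\mu$ is strictly subadditive on nonproportional vectors. Lemma \ref{lem:split} therefore shows that every optimal mechanism is a multilevel staircase mechanism. As in the previous proof, it defines a distribution $\pi$ on zeros of the function $G$ in \eqref{eq:sym}.

Put $n=k-1$ and $\eta=1-1/\lambda$. Attach the subscript $c$ to quantities associated with the vector $v_{1,c}/\lambda$, for $0\le c<n$. Then
\[
N_c=\lambda+n-c\eta,\qquad N_c\delta_c=\frac{c(\lambda-1)}n,\qquad\tilde H_c=u(N_c)-\lambda\eps+\frac{c\eps}\lambda .
\]
Since $\lambda\ge k^2$, we have $(\lambda-1)/(\lambda+n)>n/k$. In particular, $\delta_1>1/k\ge\delta$.

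\emph{Step 1: only $s=1$ can occur.} We have $\tilde H_0=n\eps+N_0\log(1+n/\lambda)$. Hence
\[
H_0\le\frac{n(\eps+1)}\lambda\le\frac{2\log k+1}k<\log2 .
\]
Dividing \eqref{eq:sym} by $N(q)$ gives $kG(q)/N(q)=H(q)+wn\,\delta(q)-(wn-b)$. This is nonnegative at $v_{1,0}$, so $wn-b\le H_0$. Every zero $q$ of $G$ therefore has $H(q)\le H_0<\log2$. If $s\ge2$, then $H(v_{s,c})\ge\log2$, because no normalized entry exceeds $1/2$. So the only points $(\delta(v),H(v))$ that can occur are the points $(\delta_c,H_c)$ and $(1,0)$.

\emph{Step 2: only $c=0$ and $c=1$ can occur.} Let $\ell$ be the affine function whose graph passes through $(0,H_0)$ and $(\delta_1,H_1)$. The function $c\mapsto\tilde H_c-N_c\ell(\delta_c)$ is strictly convex and vanishes at $c=0$ and $c=1$. Hence the points with $c\ge2$ lie strictly above $\ell$.

The point $(1,0)$ lies strictly above $\ell$ if and only if $H_1<(1-\delta_1)H_0$. Multiplying by $N_1$, this becomes $(\tilde H_0-\tilde H_1)/\eta>\tilde H_0/n$. By convexity of $u$,
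\[
\frac{\tilde H_0-\tilde H_1}{\eta}\ge1+\log(N_0-1)-\frac\eps{\lambda-1}\ge1+\log N_0-\frac{\eps+1}{\lambda-1}.
\]
By the inequality $\log(1+x)\le x-x^2/(2+2x)$ for $x\ge0$,
\[
\frac{\tilde H_0}n=\log N_0+\frac\lambda n\log\Big(1+\frac n\lambda\Big)\le1+\log N_0-\frac n{2(\lambda+n)}.
\]
The required inequality follows, because
\[
\frac n2\cdot\frac{\lambda-1}{\lambda+n}>\frac{n^2}{2k}>\frac k2-1\ge\eps+1 .
\]
Thus $\ell(1)<0$, and $\ell$ is strictly decreasing. Consequently
\[
\sum_v\pi_vH(v)\ \ge\ \ell\Big(\sum_v\pi_v\delta(v)\Big)\ \ge\ \ell(\delta).
\]
Equality holds exactly when only $c\in\{0,1\}$ occur and $C_{ij}=\delta$ for all $i\ne j$. Since $\delta<\delta_1$, a mixture of $O_{v_{1,0}}$ and $O_{v_{1,1}}$ attains equality. So every optimal mechanism attains it.

\emph{Step 3: the weights are determined.} The remaining patterns are the $r_z$ and the patterns $p_{ij}$ from the proof of Theorem \ref{thm:tight}(a). Among them, only $p_{ij}$ contributes to $C_{ij}$, so its weight is $\delta/(\lambda^2-\lambda)$. These columns sum to $(\delta/\delta_1)\one$. The $r_z$ are linearly independent, so each has weight $(1-\delta/\delta_1)/(\lambda+n)>0$. This gives $k(k-1)+k=k^2$ pairwise nonproportional columns.\qed

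\begin{thebibliography}{99}\small
\bibitem{AG} C.~Amorino and A.~Gloter. Factorization by extremal privacy mechanisms: new insights into efficiency. arXiv:2507.21769, 2025.
\bibitem{Bla} D.~Blackwell. Equivalent comparisons of experiments. \emph{Ann. Math. Statist.}, 24, 1953.
\bibitem{CN} J.~Chai and T.~K. Nayak. A criterion for privacy protection in data collection and its attainment via randomized response procedures. \emph{Electron. J. Statist.}, 12, 2018.
\bibitem{DJW} J.~C. Duchi, M.~I. Jordan and M.~J. Wainwright. Local privacy and statistical minimax rates. In \emph{FOCS}, 2013.
\bibitem{DKM} C.~Dwork, K.~Kenthapadi, F.~McSherry, I.~Mironov and M.~Naor. Our data, ourselves: privacy via distributed noise generation. In \emph{EUROCRYPT}, 2006.
\bibitem{EJ} K.~Elangovan and V.~Jog. On the extreme points of the $(0,\delta)$-differential privacy polytope. In \emph{ISIT}, 2024.
\bibitem{FMPD} N.~Fernandes, A.~McIver, C.~Palamidessi and M.~Ding. Universal optimality and robust utility bounds for metric differential privacy. \emph{J. Comput. Secur.}, 2023.
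\bibitem{GNCI} E.~Ghazi, J.~Nasser, F.~Calmon and I.~Issa. Sort, partition, randomize: optimal binary hypothesis testing under local differential privacy. arXiv:2606.07443, 2026.
\bibitem{HLM} N.~Holohan, D.~J. Leith and O.~Mason. Extreme points of the local differential privacy polytope. \emph{Linear Algebra Appl.}, 2017.
\bibitem{KOV} P.~Kairouz, S.~Oh and P.~Viswanath. Extremal mechanisms for local differential privacy. \emph{J. Mach. Learn. Res.}, 17, 2016. arXiv:1407.1338.
\bibitem{NPL} S.-H. Nam, H.-Y. Park and S.-H. Lee. Optimal privacy-utility trade-offs in LDP: functional and geometric perspectives. arXiv:2605.02319, 2026.
\bibitem{NTL} S.-H. Nam, V.~Y.~F. Tan and S.-H. Lee. Optimal private discrete distribution estimation with one-bit communication. arXiv:2310.11005, 2023.
\bibitem{NGH} T.~Nuradha, I.~George and C.~Hirche. Information contraction under $(\eps,\delta)$-differentially private mechanisms. arXiv:2601.16845, 2026.
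\bibitem{PAJL} A.~Pensia, A.~R. Asadi, V.~Jog and P.-L. Loh. Simple binary hypothesis testing under local differential privacy and communication constraints. arXiv:2301.03566, 2023.
\bibitem{RVKS} S.~Rawat, M.~Vajha, G.~R. Kurri and A.~Sarwate. Extreme points of the $(0,\delta)$-LDP polytope with small input size and arbitrary output sizes. arXiv:2606.09161, 2026.
\bibitem{Wang} S.~Wang, L.~Huang, P.~Wang, Y.~Nie, H.~Xu, W.~Yang, X.-Y. Li and C.~Qiao. Mutual information optimally local private discrete distribution estimation. arXiv:1607.08025, 2016.
\bibitem{War} S.~L. Warner. Randomized response: a survey technique for eliminating evasive answer bias. \emph{J. Amer. Statist. Assoc.}, 60, 1965.
\bibitem{YB} M.~Ye and A.~Barg. Optimal schemes for discrete distribution estimation under locally differential privacy. \emph{IEEE Trans. Inform. Theory}, 64, 2018.
\bibitem{ZADC} B.~Zamanlooy, S.~Asoodeh, M.~Diaz and F.~P. Calmon. $E_\gamma$-mixing time. In \emph{ISIT}, 2024.
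\end{thebibliography}

\end{document}
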